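# The matrix pressure inequality: constants of optimal order, and a proof of Morris's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris bounded the norm pressure of a measure on $d\times d$ matrices from below, with a constant superexponential in $d$. We replace that constant by $4(4d)^{\max(1,s)}$, which has the optimal order in $d$, and extend the inequality to products of every length $n\ge d$ with the optimal order in $n$. We then prove Morris's conjecture that an analogous inequality holds for the singular value pressure in every dimension. As an application we find the sharp modulus of continuity of the affinity dimension.

## 1. Introduction

Let $M_d$ be the set of real $d\times d$ matrices. Norms are Euclidean operator norms unless stated otherwise. Let $\Phi\ge0$ be a submultiplicative Borel function on $M_d$, or on a product of such spaces, with $\Phi(I)=1$. For a $\sigma$-finite Borel measure $\mu$ put
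$$Z_0=1,\qquad Z_n=\int\Phi(A_1\cdots A_n)\,d\mu(A_1)\cdots d\mu(A_n),\qquad R=\lim_{n\to\infty}Z_n^{1/n}.$$
We always assume $Z_1<\infty$. Then $R\le Z_1$, and $\log R$ is the *pressure*. The two main examples are $\Phi=\|\cdot\|^s$, for $s>0$, and the singular value function
$$\varphi^{k+t}(A)=\|A^{\wedge k}\|^{1-t}\,\|A^{\wedge(k+1)}\|^{t}\qquad(0\le k<d,\ 0<t\le1),$$
with $\varphi^s(A)=|\det A|^{s/d}$ for $s\ge d$.

### Previous results

For $\Phi=\|\cdot\|^s$, the main theorem of Morris [M] states that
$$Z_d\le d^{\,2+(d+1)s}\max\{d^{1-s},1\}\;R\,Z_1^{d-1}.\tag{1}$$

For $\Phi=\varphi^s$ he conjectured that there are an integer $n(d)$ and a continuous function $\hat K_d$ such that, for all $\mu$ and $s$,
$$Z_{n(d)}\le \hat K_d(s)\,R\,Z_1^{n(d)-1}.\tag{2}$$
He proved this for $d=2$. For general $d$ he treated rational $s$, with a length and a constant that grow with the denominator of $s$. I know of no later improvement of (1) or proof of (2).

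More is known in the limiting case $s=\infty$. For a bounded set $S$ of matrices, write $\|S^n\|$ for the supremum of the norms of its products of length $n$, and $\rho$ for its joint spectral radius.

- Bochi [Bo] proved $\|S^d\|\le C_d\,\rho\,\|S\|^{d-1}$. Inequality (1) gives $C_d=d^{d+1}$ for the Euclidean norm.
- Breuillard [Br] obtained the polynomial constant $2^7d^4$, at the cost of increasing the length from $d$ to $2d^2$.
- Colbrook and Stepaniants [CS, Theorem 2.1] settled a conjecture of Epperlein and Wirth [EW] by proving $\|S^n\|\le\Theta_d\,n^{d-1}\rho^{\,n-d+1}\|S\|^{d-1}$, with $\Theta_d=d\,(2ed^2/(d-1))^{d-1}$.

### New results

**Theorem A.** *Let $\Phi=\|\cdot\|^s$, where $s>0$ and $\|\cdot\|$ is any operator norm on the real or complex $d\times d$ matrices. Put $q=\max(1,s)$. Then:*

*(a) $Z_d\le 4\,(4d)^q\,R\,Z_1^{d-1}$.*

*(b) $Z_n\le\big(41^d\binom n{d-1}\big)^q\,R^{\,n-d+1}Z_1^{d-1}$ for all $n\ge d$.*

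*(c) For the Euclidean norm, no constant smaller than $d^q$ is possible in (a), and none smaller than $\binom n{d-1}^q$ is possible in (b).*

For counting measure on a finite set $S$ we have $\|S^n\|^s\le Z_n\le|S|^n\|S^n\|^s$. Taking $s$-th roots in Theorem A and letting $s\to\infty$ gives
$$\|S^d\|\le4d\,\rho\,\|S\|^{d-1},\qquad \|S^n\|\le41^d\binom n{d-1}\rho^{\,n-d+1}\|S\|^{d-1}.$$
These extend to bounded $S$, because each product involves finitely many matrices. So the best constant in Bochi's inequality lies between $d$ and $4d$, and for $n\ge d$ one can replace $\Theta_d$ by $41^d/(d-1)!$.

**Theorem B.** *On $M_{d_1}\times\dots\times M_{d_\ell}$ let $\Phi(A)=\prod_l\|A^{(l)}\|^{\beta_l}$, with all $\beta_l>0$. Put $D=d_1\cdots d_\ell$ and $|\beta|=\sum_l\beta_l$. There is a constant $c$, depending only on $d_1,\dots,d_\ell$, such that*
$$Z_n\le(2n)^{c(1+|\beta|)}\,R^{\,n-D+1}Z_1^{D-1}\qquad(n\ge D).$$
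*The length $D$ is optimal: no inequality $Z_n\le KRZ_1^{n-1}$ with $1\le n<D$ holds for all $\mu$.*

**Theorem C (Morris's conjecture).** *Put $B=\binom d{\lfloor d/2\rfloor}$ and $N=\max_{0\le k<d}\binom dk\binom d{k+1}\le B^2$. There is a constant $c_d$ such that, for every $s>0$ and $\Phi=\varphi^s$,*
$$Z_n\le(2n)^{c_d}\,R^{\,n-N+1}Z_1^{N-1}\qquad(n\ge N).$$
*In particular (2) holds with $n(d)=N$ and a constant independent of $s$. It also holds with the explicit values $n(d)=N'=4^{B^2}$ and $\hat K_d=(B^2(N'+1)!)^{4N'}$. It fails for every $n(d)<B$.*

The constants $c$ and $c_d$ come from resolution of singularities and are not explicit. The explicit version of (2) has an elementary proof. I do not determine the least possible $n(d)$ between $B$ and $B^2$.

For a tuple $\mathsf A=(A_1,\dots,A_L)$ of contractions, let $R(\mathsf A,s)$ be the value of $R$ for $\Phi=\varphi^s$ and $\mu=\sum_i\delta_{A_i}$. The *affinity dimension* is
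$$\dim\mathsf A=\inf\{s>0:R(\mathsf A,s)<1\}.$$
Feng and Shmerkin [FS] proved that it is continuous, and [M] gave a second proof. We make this quantitative. Put $\tau(s)=\operatorname{dist}(s,\mathbb Z)$ for $s\notin\mathbb Z$, and $\tau(s)=1$ for $s\in\mathbb Z$.

**Theorem D.** *Fix $d\ge1$, $L\ge2$ and $0<\vartheta<1$. There are $\alpha=\alpha(d)>0$ and $C=C(d,L,\vartheta)$ with the following property. If $\mathsf A,\mathsf A'\in M_d^L$ consist of matrices of norm at most $\vartheta$, and $\max_i\|A_i-A_i'\|\le\delta$ with $0<\delta\le e^{-e}$, then*
$$|R(\mathsf A,s)-R(\mathsf A',s)|\le C\delta^{\alpha\tau(s)}\quad\text{for all }s>0,\tag{3}$$
$$|\dim\mathsf A-\dim\mathsf A'|\le C\,\frac{\log\log(1/\delta)}{\log(1/\delta)}.\tag{4}$$
*The modulus in (4) is optimal up to the constant. Near any tuple whose affinity dimension is not an integer, the affinity dimension is Hölder continuous.*

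**Normalisation.** Multiplying $\mu$ by $u>0$ multiplies $Z_n$ by $u^n$ and $R$ by $u$. The case $Z_1=0$ is trivial. So in proving the upper bounds of Theorems A–C we assume $Z_1=1$.

## 2. Proof of Theorem A

### 2.1 Linear dependence with contractive coefficients

**Lemma 1.** *Given $d+1$ matrices $X_0,\dots,X_d$ of size $d\times d$, there is an index $j$ such that*
$$X_j=\sum_{i\ne j}X_iC_i$$
*for some matrices $C_i$ with $\|C_i\|\le1$.*

*Proof.* Put $\|M\|_*=\max_{\|C\|\le1}|\operatorname{tr}(MC)|$. Testing on rank-one $C$ gives $\|M\|\le\|M\|_*$. Hence $|\operatorname{tr}(M_1\cdots M_m)|\le\prod_i\|M_i\|_*$.

Suppose the conclusion fails. For each $j$, separate $X_j$ from the compact absolutely convex set of all such sums. This gives a matrix $F_j$ with
$$\operatorname{tr}(F_jX_j)=1,\qquad\sum_{i\ne j}\|F_jX_i\|_*<1.$$
Put $T_j=X_jF_j$, $w_{jj}=0$, and $w_{ji}=\|F_jX_i\|_*$ for $i\neq j$. For a cycle $c=(j_1\,\dots\,j_m)$ put
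$$\chi(c)=\operatorname{tr}(T_{j_1}\cdots T_{j_m}),\qquad w(c)=w_{j_1j_2}w_{j_2j_3}\cdots w_{j_mj_1}.$$
Then $\chi(c)=1$ if $m=1$. By cyclicity of the trace, $|\chi(c)|\le w(c)$ if $m\ge2$.

For $S\subseteq\{0,\dots,d\}$ define
$$\Gamma(S)=\sum_{\pi\in\operatorname{Sym}(S)}\operatorname{sgn}\pi\prod_{c\text{ cycle of }\pi}\chi(c),\qquad\Delta(S)=\det\big(I-(w_{ij})_{i,j\in S}\big).$$
Both equal $1$ for $S=\emptyset$. The row sums of $w$ are less than $1$, so $\Delta(S)>0$. Sorting permutations by the cycle through a given $j\in S$ yields
$$\Gamma(S)=\Gamma(S\setminus j)+\sum_c\pm\chi(c)\,\Gamma(S\setminus c),\qquad\Delta(S)=\Delta(S\setminus j)-\sum_cw(c)\,\Delta(S\setminus c),$$
where $c$ runs over the cycles in $S$ through $j$ of length at least $2$.

We claim that $\psi(S)=|\Gamma(S)|/\Delta(S)$ is nondecreasing under inclusion. By induction on $|S|$ we may assume $\psi(S\setminus c)\le\psi(S\setminus j)$. Then
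$$|\Gamma(S)|\ge\psi(S\setminus j)\Big(\Delta(S\setminus j)-\sum_cw(c)\Delta(S\setminus c)\Big)=\psi(S\setminus j)\,\Delta(S),$$
which proves the claim. In particular $\Gamma(\{0,\dots,d\})\ne0$.

However, $\Gamma(\{0,\dots,d\})$ is the trace of $T_0\otimes\dots\otimes T_d$ composed with the antisymmetriser $\sum_\pi(\operatorname{sgn}\pi)\,\pi$. The antisymmetriser vanishes on the $(d+1)$-st tensor power of a $d$-dimensional space. This is a contradiction. ∎

The last step is the fundamental trace identity of Procesi and Razmyslov. The induction follows the argument of Shearer and Dobrushin for independence polynomials; see [SS].

### 2.2 At most $d$ scales

Put $p=\min(1,s)$, so that $pq=s$. If $R=Z_1=1$, then (a) and (b) are trivial. Otherwise fix $r$ with $R^{1/q}<r<1$.

For a Borel function $f\ge0$ on matrices put
$$Tf(X)=\Big(\int f(AX)^q\,d\mu(A)\Big)^{1/q}.$$
The operator $T$ is monotone, positively homogeneous and subadditive. As in Morris's version of the Rota–Strang construction, define
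$$a(X)=\|X\|^p,\qquad b(X)=\Big(\sum_{n\ge0}r^{-nq}\,\big(T^na(X)\big)^q\Big)^{1/q}.$$
Since $T^na(I)=Z_n^{1/q}$, we have $b(I)<\infty$. Both $f=a$ and $f=b$ are homogeneous of degree $p$ and satisfy
$$f(X+Y)\le f(X)+f(Y),\qquad f(XC)\le f(X)\|C\|^p.$$
Moreover
$$a\le b\le b(I)\,a,\qquad Ta\le a,\qquad Tb\le rb.$$
In particular $b$ is continuous.

**Lemma 2.** *Let $0<\delta<\frac12$ and $\varepsilon=2\delta/(1-2\delta)$. There are an integer $1\le m\le d$ and numbers $b(I)=t_0>t_1>\dots>t_m=0$ such that, for $1\le i\le m$, every matrix $X$ can be written as $X=E+Y$ with*
$$a(E)\le\varepsilon J_i(X),\qquad b(Y)\le t_iJ_i(X),\qquad\text{where}\quad J_i=\max\Big\{a,\ \frac b{\delta t_{i-1}}\Big\}.$$

*Proof.* The function $h(X)=\min\{b(X-E):a(E)\le\varepsilon\}$ is continuous. Given $t_{i-1}>0$, let $t_i$ be the maximum of $h$ on the compact set $\{J_i\le1\}$, attained at $X_i$. The required decompositions exist by homogeneity. Since $h\le b$, we have $t_i\le\delta t_{i-1}$.

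It remains to show that the sequence reaches $0$ within $d$ steps. Suppose that $t_d>0$. Put $X_0=I$, and apply Lemma 1 to the matrices $(2\delta)^{-i/p}X_i$. For some $j$ we obtain $X_j=E+Y$, where
$$E=\sum_{i<j}(2\delta)^{(j-i)/p}X_iC_i,\qquad Y=\sum_{i>j}(2\delta)^{(j-i)/p}X_iC_i,\qquad\|C_i\|\le1.$$
We have $a(X_i)\le1$ for all $i$, and $b(X_i)\le\delta t_{i-1}\le\delta^{i-j}t_j$ for $i>j$. Therefore
$$a(E)\le\sum_{i<j}(2\delta)^{j-i}\le\varepsilon,\qquad b(Y)\le t_j\sum_{i=j+1}^d2^{j-i}<t_j.$$
If $j\ge1$, this contradicts $h(X_j)=t_j$. If $j=0$, then $Y=I$, which contradicts $b(I)=t_0$. ∎

### 2.3 Proof of (a)

Put $\kappa=2^{1/q}$ and $x=4d\kappa^2r$. We show that $Z_d^{1/q}\le x$. Part (a) then follows by letting $r\downarrow R^{1/q}$.

Since $Z_d\le1$, we may assume $x<1$. Apply Lemma 2 with $\delta=\kappa r<\frac14$, and put $\theta=1+\kappa\varepsilon$. Choose the decompositions in a Borel way, for example by taking the lexicographically least admissible $E$.

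Start with $Y_0=I$. For $1\le i\le m$, let $A_iY_{i-1}=E_i+Y_i$ be the $i$-th decomposition of Lemma 2. Thus $E_i$ and $Y_i$ are functions of $A_1,\dots,A_i$. For such functions write $|\cdot|_q$ for the norm of $L^q(\mu^{\otimes i})$. Put
$$e_i=|a(A_i\cdots A_1-Y_i)|_q.$$
We claim that
$$1+e_i\le\theta^i,\qquad|b(Y_i)|_q\le\kappa\,\theta^i\,t_i.\tag{5}$$

This holds for $i=0$. Assume it for $i-1$, and put $X=A_iY_{i-1}$. From $Ta\le a$, $Z_{i-1}\le 1$ and $Tb\le rb$ we get
$$|a(X)|_q\le|a(Y_{i-1})|_q\le1+e_{i-1}\le\theta^{i-1},\qquad|b(X)|_q\le\theta^{i-1}\delta\,t_{i-1}.$$
Hence $|J_i(X)|_q\le\kappa\theta^{i-1}$. This gives the second inequality in (5). It also gives
$$e_i\le e_{i-1}+|a(E_i)|_q\le e_{i-1}+\kappa\varepsilon\theta^{i-1},$$
and so the first.

Since $t_m=0$, we have $Y_m=0$. Thus $Z_d^{1/q}\le Z_m^{1/q}=e_m\le\theta^d-1$. Finally,
$$\theta=1+\frac{2\kappa^2r}{1-2\kappa r}\le\Big(1-\frac x{2d}\Big)^{-1},$$
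so Bernoulli's inequality gives $\theta^d-1\le(1-x/2)^{-1}-1\le x$. ∎

### 2.4 Proof of (b)

Apply Lemma 2 with $\delta=\frac1{10}$, so that $\varepsilon=\frac14$. For $0\le i<m$ put $v_i=1/(4t_i)$, and define the $K$-functional of real interpolation theory,
$$K_i(X)=\min_{X=E+Y}\big(a(E)+v_ib(Y)\big).$$
It is subadditive, and $K_i\le\min(a,v_ib)$. For any decomposition $X=E+Y$ we have
$$TK_i(X)\le a(E)+rv_ib(Y).\tag{6}$$
We claim that
$$TK_0\le rK_0,\qquad TK_i\le rK_i+40K_{i-1}\quad(1\le i<m),\qquad a\le10K_{m-1}.\tag{7}$$

*First inequality.* Since $v_0b\le a$, we have $K_0=v_0b$, and $Tb\le rb$.

*Second inequality.* Lemma 2 gives
$$K_i\le \tfrac12J_i=\max\{\tfrac12a,\ 20v_{i-1}b\}.$$
Let $X=E+Y$ attain $K_i(X)$. Since $K_i(X)\le K_i(E)+v_ib(Y)$, we have $K_i(E)=a(E)$. Therefore $a(E)\le20v_{i-1}b(E)$. Also $v_ib(Y)\le K_i(X)\le v_ib(X)$, so $b(E)\le2b(X)$. By (6),
$$TK_i(X)\le rK_i(X)+40v_{i-1}b(X)\quad\text{for all }X.$$
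Now let $X=E'+Y'$ attain $K_{i-1}(X)$, and apply the last inequality to $Y'$. Using $K_i(Y')\le K_i(X)+a(E')$, we get
$$TK_i(X)\le a(E')+TK_i(Y')\le rK_i(X)+2a(E')+40v_{i-1}b(Y')\le rK_i(X)+40K_{i-1}(X).$$

*Third inequality.* Since $t_m=0$, Lemma 2 gives $a\le J_m/4$. Hence $a\le10v_{m-1}b$, and subadditivity of $a$ gives $a\le10K_{m-1}$.

Induction on $n$, using (7), now gives
$$T^nK_i\le\sum_{j=0}^i\binom nj40^jr^{n-j}K_{i-j}.$$
We evaluate this at $I$, where every $K_i$ is at most $1$. Since $r<1$ and $\binom nj\le\binom n{d-1}\binom{d-1}j$ for $j<d\le n$,
$$Z_n^{1/q}=T^na(I)\le10\sum_{j=0}^{d-1}\binom nj40^jr^{n-j}\le10\cdot41^{d-1}\binom n{d-1}r^{\,n-d+1}.$$
Let $r\downarrow R^{1/q}$. ∎

### 2.5 Proof of (c)

Let $U$ be the nilpotent Jordan block of size $d$, and let $\eta>0$.

For $s\ge1$ take $\mu=\delta_{U+\eta I}$. Then $R=\eta^s$ and $Z_1\le(1+\eta)^s$. The corner entry of $(U+\eta I)^n$ gives $Z_n\ge\binom n{d-1}^sR^{\,n-d+1}$.

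For $s\le1$ take $\mu=\delta_U+\eta\,\delta_I$. Then $Z_n=\sum_{j<d}\binom nj\eta^{n-j}$. So $R=\eta$, $Z_1\le1+\eta$ and $Z_n\ge\binom n{d-1}R^{\,n-d+1}$.

In both cases let $\eta\to0$. ∎

## 3. Proofs of Theorems B and C

A product of norms satisfies no triangle inequality, so we use a different method. We cut several independent products in two and reconnect the pieces in another order.

**Definition.** Let $N\ge1$ be an integer and let $Q\ge1$. We say that $\Phi$ has the *$(N,Q)$-exchange property* if, for all $U_0,\dots,U_N,V_0,\dots,V_N$, there is a permutation $\pi\ne\mathrm{id}$ of $\{0,\dots,N\}$ with
$$\prod_{i=0}^N\Phi(U_iV_i)\le Q\prod_{i=0}^N\Phi(U_iV_{\pi(i)}).\tag{8}$$

### 3.1 The exchange property implies the pressure inequality

**Proposition 3.** *Suppose that $\Phi$ has the $(N,Q)$-exchange property. Put $H=\log(Q\,(N+1)!)$ and $\gamma=4NH$. Then*
$$Z_N\le e^\gamma R\,Z_1^{N-1},\qquad Z_n\le e^\gamma n^{N\gamma}R^{\,n-N+1}Z_1^{N-1}\quad(n\ge N).$$

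*Proof.* Assume $Z_1=1$. Put $z_n=\log Z_n$ and $P=\log R$, which lie in $[-\infty,0]$.

Let $m\ge1$ and $n\ge Nm$ be integers. In (8), let $U_i$ be a product of $n-im$ variables and $V_i$ a product of $im$ variables, all the variables being distinct. Bound the right side by its sum over all $\pi\ne\mathrm{id}$, and integrate every variable against $\mu$. In each term every $U_i$ and every $V_j$ occurs exactly once, so the integrals factor. Keeping the largest term, we find $\pi\ne\mathrm{id}$ with
$$(N+1)z_n\le H+\sum_{i=0}^Nz_{k_i},\qquad k_i=n+(\pi(i)-i)m.\tag{9}$$

For real $\lambda>P$ we have $z_n-\lambda n\to-\infty$. Put
$$g(\lambda)=\max_{n\ge0}(z_n-\lambda n)\in[0,\infty),$$
and let $\nu(\lambda)$ be the least maximiser. This is the central index of Wiman–Valiron theory. The function $g$ is locally a maximum of finitely many affine functions. The function $\nu$ is nonincreasing, and $g'=-\nu$ except at isolated points. For $\lambda>0$ we have $g(\lambda)=\nu(\lambda)=0$.

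**Step 1.** *If $\nu(\lambda)\ge Nm$ and $\lambda'=\lambda-2H/m>P$, then $\nu(\lambda')\ge\nu(\lambda)+m$.*

Put $\eta=H/m$, $\lambda_0=\lambda-\eta$ and $n=\nu(\lambda_0)$. Then $n\ge Nm$. The numbers
$$y_k=z_k-\lambda_0k-g(\lambda_0)$$
are nonpositive, and $y_n=0$. The index $\nu(\lambda)$ maximises $y_k-\eta k$, and $\nu(\lambda')$ maximises $y_k+\eta k$. Hence, for all $k$,
$$y_k\le\eta\,(k-\nu(\lambda)),\qquad y_k\le\eta\,(\nu(\lambda')-k).$$
The indices $k_i$ in (9) have mean $n$, so (9) says that $0\le H+\sum_iy_{k_i}$. Since $\pi\ne\mathrm{id}$, one $k_i$ is at most $n-m$ and another is at least $n+m$. Dropping the other terms gives
$$0\le H+\eta\big(n-m-\nu(\lambda)\big)+\eta\big(\nu(\lambda')-n-m\big)=\eta\big(\nu(\lambda')-\nu(\lambda)-m\big).$$

**Step 2.** *If $\lambda>P+\gamma/m$, then $\nu(\lambda)<Nm$.*

Suppose that $\nu(\lambda)\ge Nm$. Applying Step 1 $N$ times gives $\nu(\lambda-\gamma/(2m))\ge2Nm$. Repeating with $2m,4m,\dots$ in place of $m$ gives
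$$\nu\big(\lambda-(1-2^{-j})\gamma/m\big)\ge2^jNm\qquad\text{for all }j.$$
The left side is at most $\nu(\lambda-\gamma/m)$, which is finite. This is a contradiction.

**Step 3.** *Conclusion.*

If $P+\gamma<\lambda\le0$, then $\nu(\lambda)\le N-1$ by Step 2. So $g(\lambda)\le-(N-1)\lambda$, and hence $z_N\le\lambda$. This proves $z_N\le P+\gamma$ when $P+\gamma<0$, and that inequality is trivial otherwise. This is the first assertion. If $R=0$, it gives $Z_n=0$ for $n\ge N$, and the second assertion follows too.

Now let $P$ be finite and $u>0$. Step 2 with $m=\lfloor\gamma/u\rfloor+1$ gives
$$\nu(P+u)\le N-1+N\lfloor\gamma/u\rfloor.$$
Also $\nu(P+u)=0$ for $u>-P$. Therefore
$$g(P+\gamma/n)=\int_{\gamma/n}^\infty\nu(P+u)\,du\le-(N-1)P+N\gamma\int_{\gamma/n}^{\gamma}\frac{du}u.$$
It follows that
$$z_n\le nP+\gamma+g(P+\gamma/n)\le(n-N+1)P+\gamma+N\gamma\log n.\qquad∎$$

### 3.2 Products of norms have the exchange property

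Let $\Phi$ be as in Theorem B. We use the following construction twice. Given matrices $U_i,V_i\in M_k$, choose unit vectors $x_i,y_i$ with $x_i^{\mathsf T}U_iV_iy_i=\|U_iV_i\|$, and put $h_{ij}=x_i^{\mathsf T}U_iV_jy_j$. Then
$$\operatorname{rank}(h_{ij})\le k,\qquad h_{ii}=\|U_iV_i\|,\qquad|h_{ij}|\le\|U_iV_j\|.\tag{10}$$

**Lemma 4.** *If $\ell\le2$ and all $d_l\le B$, then $\Phi$ has the $(4^{B^2},B^{2|\beta|})$-exchange property.*

*Proof.* We may assume that every $\Phi(U_iV_i)$ is positive. For each component $l$, form $h$ as in (10). The symmetric matrix with entries
$$\frac{h_{ij}h_{ji}}{h_{ii}h_{jj}}$$
has unit diagonal. Its rank is at most $B^2$, since rank is submultiplicative under entrywise products.

Call $\{i,j\}$ *$l$-bad* if this entry has modulus less than $B^{-2}$. A strictly diagonally dominant matrix is invertible, so no $B^2+1$ indices are pairwise $l$-bad.

By the Erdős–Szekeres bound, any two-colouring of the pairs from $\binom{2B^2}{B^2}\le4^{B^2}$ points has a monochromatic set of size $B^2+1$. So some pair $\{i,j\}$ is bad for no $l$. The transposition $\pi=(i\ j)$ satisfies (8). ∎

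To reach the optimal length we need to take real powers of norms. We use Hironaka's theorem in the following form (see [BM, §4]).

> If $f$ is a nonzero real analytic function on $\mathbb R^u$, there are a real analytic manifold $W$ and a proper surjective analytic map $\sigma:W\to\mathbb R^u$ with the following property. In suitable local coordinates centred at any given point of $W$, the function $f\circ\sigma$ is a monomial times a nowhere vanishing analytic function.

**Lemma 5.** *Let $f_1,\dots,f_k$ be polynomials on $\mathbb R^u$, and let $\Omega\subset\mathbb R^u$ be compact. There is a constant $C$ such that, for all $x\in\Omega$ and $0<\theta\le1$, some $x'\in\mathbb R^u$ satisfies*
$$C^{-1}|f_i(x)|^\theta\le|f_i(x')|\le C|f_i(x)|^\theta\qquad\text{for all }i.$$

*Proof.* Discard the zero polynomials, and apply Hironaka's theorem to $f=\prod_if_i$. By unique factorisation of analytic germs, each $f_i\circ\sigma$ is locally a monomial $z^{\alpha_i}$ times a nonvanishing function, in the same coordinates $z=(z_1,z_2,\dots)$.

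After shrinking and rescaling, each chart contains the closed cube $\{\max_j|z_j|\le1\}$, and on this cube
$$C_0^{-1}|z^{\alpha_i}|\le|f_i(\sigma(z))|\le C_0|z^{\alpha_i}|.$$
Finitely many such cubes cover the compact set $\sigma^{-1}(\Omega)$, so one constant $C_0\ge1$ serves for all of them. Write $x=\sigma(z)$ with $z$ in one of these cubes. Then $x'=\sigma(|z_1|^\theta,|z_2|^\theta,\dots)$ works, with $C=C_0^2$. ∎

**Lemma 6.** *The function $\Phi$ has the $(D,C^{|\beta|})$-exchange property, where $C\ge1$ depends only on $d_1,\dots,d_\ell$.*

*Proof.* In this proof, $\asymp$ means equality up to factors depending only on $d_1,\dots,d_\ell$. The two sides of (8) are homogeneous of the same degree in each $U_i^{(l)}$ and each $V_i^{(l)}$. So we may assume that all these matrices have norm at most $1$. Put $\beta_*=\max_l\beta_l$.

Fix $l$. The entries of the products $U_i^{(l)}V_j^{(l)}$, for $0\le i,j\le D$, form a fixed finite family of polynomials in the entries of the factors. Apply Lemma 5 to this family with $\theta=\beta_l/\beta_*$. The norm of a matrix is comparable to the largest modulus of its entries. So we obtain $\tilde U_i^{(l)},\tilde V_j^{(l)}\in M_{d_l}$ with
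$$\|\tilde U_i^{(l)}\tilde V_j^{(l)}\|\asymp\|U_i^{(l)}V_j^{(l)}\|^{\beta_l/\beta_*}\qquad\text{for all }i,j.$$

As in Morris's treatment of rational $s$, we now take tensor products. The matrices $\hat U_i=\bigotimes_l\tilde U_i^{(l)}$ and $\hat V_j=\bigotimes_l\tilde V_j^{(l)}$ lie in $M_D$ and satisfy
$$\|\hat U_i\hat V_j\|\asymp\Phi(U_iV_j)^{1/\beta_*}.$$
The matrix $h$ formed from them as in (10) has size $D+1$ and rank at most $D$. Expanding $\det h=0$ gives some $\pi\ne\mathrm{id}$ with
$$\prod_i\|\hat U_i\hat V_i\|\le(D+1)!\prod_i\|\hat U_i\hat V_{\pi(i)}\|.$$
Raising this to the power $\beta_*\le|\beta|$ gives (8). ∎

### 3.3 Proof of Theorem B

Apply Proposition 3 with $N=D$ and $Q=C^{|\beta|}$ from Lemma 6. Then $\gamma$ is at most a constant times $1+|\beta|$, and the upper bound follows.

For optimality, list the elements of $\prod_l\{1,\dots,d_l\}$ as $\iota_1,\dots,\iota_D$. For $1\le j<D$, let $A_j^{(l)}$ be the matrix unit with its $1$ in position $(\iota_j(l),\iota_{j+1}(l))$. Then $\Phi(A_{j_1}\cdots A_{j_n})$ equals $1$ if $j_1,\dots,j_n$ are consecutive increasing integers, and equals $0$ otherwise. For $\mu=\sum_j\delta_{A_j}$ we get $R=0$, while $Z_n=D-n>0$ for $1\le n<D$. ∎

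### 3.4 Proof of Theorem C

For $s\ge d$ the function $\varphi^s$ is multiplicative. So $Z_n=Z_1^n=R^n$, and the upper bounds are trivial.

For $s<d$, write $s=k+t$ with $0<t\le1$. Push $\mu$ forward under the homomorphism $A\mapsto(A^{\wedge k},A^{\wedge(k+1)})$, omitting the first component if $t=1$. (First restrict $\mu$ to $\{\varphi^s>0\}$. This changes no $Z_n$ and makes the image measure $\sigma$-finite.) We are now in the setting of Theorem B, with $\ell\le2$, $|\beta|=1$, $d_l\le B$ and $D\le N$.

Only finitely many tuples of dimensions occur. Since $R\le Z_1$,
$$R^{\,n-D+1}Z_1^{D-1}\le R^{\,n-N+1}Z_1^{N-1}.$$
So Theorem B gives the displayed bound. Lemma 4 and the first assertion of Proposition 3 give the explicit version.

For the last statement, take $s=k=\lfloor d/2\rfloor$, where $d\ge2$. List the $k$-dimensional coordinate subspaces as $W_1,\dots,W_B$. For $1\le j<B$, let $A_j$ map $W_{j+1}$ isometrically onto $W_j$ and vanish on $W_{j+1}^\perp$. Up to sign, $A_j^{\wedge k}$ is the matrix unit in position $(j,j+1)$. For $\mu=\sum_j\delta_{A_j}$ we again get $R=0$, while $Z_n>0$ for $n<B$. ∎

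## 4. Proof of Theorem D

Constants $C,C_1,c_1$ below depend only on $d,L,\vartheta$.

**Proof of (3).** For $s\ge d$ we have $R(\mathsf A,s)=\sum_i|\det A_i|^{s/d}$. The functions $x\mapsto x^{s/d}$, for $s\ge d$, are uniformly Lipschitz on $[0,\vartheta]$. So (3) holds in this range for any $\alpha\le1$.

For $s<d$, pass to exterior powers as in §3.4. Each component has norm at most $1$, changes by at most $d\delta$, and carries an exponent in $[\tau(s),1]$. We change the components one at a time. So it suffices to compare two tuples in the setting of Theorem B that differ in just one component. Denote that component by $X_i$ and $X_i'$, its exponent by $\beta_0$, and the associated quantities by $Z_n,R$ and $Z_n',R'$.

We have
$$X'_{i_1}\cdots X'_{i_n}=X_{i_1}\cdots X_{i_n}+\sum_{j=1}^nX'_{i_1}\cdots X'_{i_{j-1}}(X'_{i_j}-X_{i_j})X_{i_{j+1}}\cdots X_{i_n}.$$
The function $\|\cdot\|^{\beta_0}$ is subadditive, and the other factor of $\Phi$ is submultiplicative. Summing over $i_1,\dots,i_n$ gives
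$$Z_n'\le Z_n+\epsilon\sum_{j=1}^nZ'_{j-1}Z_{n-j},\qquad\epsilon=Ld\,\delta^{\tau(s)}.$$

For $x>R$ put $F(x)=\sum_{n\ge0}Z_nx^{-n-1}$. By the last inequality, every partial sum $\Sigma$ of $\sum_nZ_n'x^{-n-1}$ satisfies $\Sigma\le F(x)+\epsilon F(x)\Sigma$. Hence
$$\epsilon F(x)<1\quad\Longrightarrow\quad R'\le x.$$

Take $x=R+u$ with $0<u\le1$. Since $R\le Z_1\le L$, we have $R/x\le(1+u/L)^{-1}$. Theorem B with $|\beta|=1$ gives
$$F(R+u)\le L^Du^{-D}\Big(D+\sum_{n\ge D}(2n)^{2c}(1+u/L)^{-(n-D+1)}\Big)\le C_1u^{-1/\alpha}.$$
Here $1/\alpha$ is the largest of the finitely many values of $D+2c+1$ that occur in dimension $d$.

Now put $u=(2C_1\epsilon)^\alpha$. If $u\le1$, then $R'\le R+u$. If $u>1$, then $R'\le L\le Lu$. In both cases $R'-R\le C\delta^{\alpha\tau(s)}$. Symmetry gives (3).

**Proof of (4).** The inequality $\varphi^{s+t}(A)\le\varphi^s(A)\|A\|^t$ gives $R(\mathsf A,s+t)\le\vartheta^tR(\mathsf A,s)$. Also $R(\mathsf A,s)\le L\vartheta^s$, so all the dimensions are at most $\log L/\log(1/\vartheta)$.

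Suppose that $\Delta=\dim\mathsf A'-\dim\mathsf A>0$. For $s$ in the interval $\mathcal I=(\dim\mathsf A+\Delta/2,\ \dim\mathsf A')$ we have $R(\mathsf A',s)\ge1$ and $R(\mathsf A,s)\le\vartheta^{\Delta/2}$. Since $\Delta$ is bounded, $1-\vartheta^{\Delta/2}$ is at least a constant times $\Delta$. So (3) gives
$$\Delta\le C\delta^{\alpha\tau(s)}\qquad\text{for all }s\in\mathcal I.\tag{11}$$

The interval $\mathcal I$ contains a point with $\tau(s)\ge\min(\Delta,1)/5$. Writing $\Lambda=\log(1/\delta)\ge e$, we obtain
$$\Delta\le Ce^{-c_1\Delta\Lambda}.$$
Either $\Delta\le(\log\Lambda)/(c_1\Lambda)$, or this inequality gives $\Delta\le C/\Lambda$. This proves (4).

**Hölder continuity.** Consider a tuple whose dimension is not an integer. By (4), the dimensions of all nearby tuples lie in a compact interval containing no integer. There $\tau$ is bounded below, and (11) is a Hölder estimate.

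**Optimality of (4).** Take $\mathsf A=(\vartheta I,0,\dots,0)$ and $\mathsf A'=(\vartheta I,\delta I,0,\dots,0)$. Then $\dim\mathsf A=0$, while $s=\dim\mathsf A'$ solves $\vartheta^s+\delta^s=1$. Thus $e^{-s\Lambda}=1-\vartheta^s\le s\log(1/\vartheta)$, that is,
$$s\Lambda\,e^{s\Lambda}\ge\frac{\Lambda}{\log(1/\vartheta)}.$$
Hence $s\ge(1-o(1))(\log\Lambda)/\Lambda$ as $\delta\to0$. ∎

## References

[BM] E. Bierstone and P. D. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.

[Bo] J. Bochi, *Inequalities for numerical invariants of sets of matrices*, Linear Algebra Appl. 368 (2003), 71–81.

[Br] E. Breuillard, *On the joint spectral radius*, arXiv:2103.09089.

[CS] M. J. Colbrook and G. Stepaniants, *Numerical Linear Algebra, Explained: Twenty Problem Resolutions*, arXiv:2611.40370.

[EW] J. Epperlein and F. Wirth, *The joint spectral radius is pointwise Hölder continuous*, arXiv:2311.18633.

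[FS] D.-J. Feng and P. Shmerkin, *Non-conformal repellers and the continuity of pressure for matrix cocycles*, Geom. Funct. Anal. 24 (2014), 1101–1128.

[M] I. D. Morris, *An inequality for the matrix pressure function and applications*, Adv. Math. 302 (2016), 280–308; arXiv:1507.00642.

[SS] A. D. Scott and A. D. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, J. Stat. Phys. 118 (2005), 1151–1261.
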